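\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{flushleft}
{\Large \bf The Size of a Theory of Anything}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\section{Introduction}

In a quantum theory with no external time, dynamics has to be read off from the correlations between a clock and everything else \cite{pw}. Albrecht \cite{albrecht} observed that a single state in superspace then yields every possible history, depending on which subsystem is called the clock (see also \cite{ai}). A candidate ``Theory of Everything'' becomes a ``Theory of Anything''.

That argument uses only the state. Marletto and Vedral \cite{mv} objected that the constraint Hamiltonian is also given, and that a good clock must interact weakly with the rest of the world, ideally not at all. They argued that the absence of interaction singles out the partition. Stoica \cite{stoica} has since proved that for {\em ideal} clocks it does not, and that the ambiguity then extends from histories to laws. In continuous time his clock has Hamiltonian $-i\partial_t$ on $L^2(\mathbb R)$, whose spectrum is the whole real line. His finite clocks are cyclic and are described by a one-step unitary, and he notes that equivalence of the step operators need not carry over to the Hamiltonians.

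What happens for a Hamiltonian constraint on a finite dimensional superspace? Here the objection seems decisive, since a finite spectrum has only finitely many energy differences for the rest of the world to use. I show that the ambiguity returns as soon as an interaction of norm $\epsilon>0$ is tolerated. One fixed constraint and one fixed state then give every law for a $d$-level world with energies in $[0,E]$, from every initial state. I also find how large superspace must be. For each $d\ge3$ the least possible dimension $D$ obeys
\begin{equation}
\ln D\;\sim\;\frac{\ln^2(E/\epsilon)}{\ln\!\big(1+\pi^2/\ln^2(d-1)\big)}
\qquad (\epsilon\to0).
\label{headline}
\end{equation}
The bounds behind this formula are uniform in $d$. They show that a number of qubits roughly quadratic in $q$ is necessary and sufficient to contain all possible worlds of $q$ qubits.

In Sect.~2 I state the result and reduce it to a question about spectra. Section~3 proves the lower bound. In Sect.~4 I construct a constraint which attains it. Section~5 discusses objections and limitations, and Sect.~6 concludes.

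\section{Choosing a Clock in a Finite Superspace}

\subsection{The Result}

Let $S$ be a finite dimensional Hilbert space, $H$ a Hermitian operator on $S$, and $\ket\Psi$ a unit vector with $H\ket\Psi=0$. A partition into a clock $C$ and a rest $R=\mathbb C^d$ is a unitary map $V:C\otimes R\to S$. I set $\hbar=1$, and all operator norms are spectral norms.

Call $(H,\ket\Psi)$ a {\em $(d,E,\epsilon)$ Theory of Anything} if the following holds for every Hermitian $h$ on $R$ with spectrum in $[0,E]$ and every unit vector $\ket\psi\in R$. There are a partition $V$, a clock Hamiltonian $H_C$, and $M\ge(E/\epsilon)^2$ orthonormal clock states $\ket{t_l}$, with $t_l=l/(2E)$ for $0\le l<M$, such that
\begin{gather}
\big\|V^\dagger HV-H_C\otimes1-1\otimes h\big\|\le\epsilon,
\label{law}\\
\ket{t_l}=e^{-iH_Ct_l}\ket{t_0},
\label{tick}\\
V^\dagger\ket\Psi=\frac1{\sqrt M}\sum_{l=0}^{M-1}\ket{t_l}\otimes e^{-iht_l}\ket\psi .
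\label{history}
\end{gather}
Equation~\ref{history} is the original ambiguity: conditioning on the clock gives exactly the chosen history. Equation~\ref{tick} says that the clock runs under its own Hamiltonian. Equation~\ref{law} is the condition of Marletto and Vedral, imposed to accuracy $\epsilon$ on the whole of superspace.

Let $D(d,E/\epsilon)$ be the least dimension of such a theory, and put
\begin{equation}
c_d=\frac1{\ln\!\big(1+\pi^2/\ln^2(d-1)\big)},\qquad
\rho=\sqrt{\pi^2+\ln^2(d-1)} .
\end{equation}

\begin{theorem}
There is an absolute constant $A$ such that, for all $d\ge3$ and $E/\epsilon\ge2\rho$,
\begin{equation}
c_d\Big(\ln\frac E\epsilon-\ln2\rho\Big)^2\;\le\;\ln D(d,E/\epsilon)\;\le\;
c_d\Big(\ln\frac E\epsilon+A\ln\ln\frac{dE}\epsilon\Big)^2 .
\label{main}
\end{equation}
The lower bound follows from Eq.~\ref{law} alone. The upper bound is achieved by an explicit $H$, describing independent qubits and one inert $d$-level register, together with any of its null vectors.
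\end{theorem}

Equation~\ref{headline} follows at once. For large $d$ one has $c_d\sim\pi^{-2}\ln^2d$. Thus if $d=2^q$ and $E/\epsilon=q^p$ with $p>1$ fixed, the number of qubits needed is of order $q^2\ln^2q$.

\subsection{Partitions and Spectra}

By Weyl's inequality, the ordered eigenvalues of two Hermitian matrices differ by at most the norm of their difference. Conversely, one can always align the two eigenbases. So a partition obeying Eq.~\ref{law} exists exactly when the ordered eigenvalues of $H$ are within $\epsilon$ of those of $H_C\otimes1+1\otimes h$.

Loizeau and Sels \cite{ls} used this reduction to search numerically for weakly interacting parts of a given Hamiltonian, with both parts free to vary. Here one part is prescribed, and the same $H$ must serve for every prescription. In this respect the problem resembles universal embezzlement of entanglement \cite{vdh}, where one state serves for every target.

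\subsection{From Spectra to Histories}

Once Eq.~\ref{law} is available, the other two conditions cost little. It is enough to attach a finite clock of the kind studied by Peres \cite{peres}.

\begin{lemma}\label{attach}
Let $\epsilon\le E$. Suppose that $H_1$ has lowest eigenvalue $0$ and satisfies Eq.~\ref{law}, with $\epsilon/4$ in place of $\epsilon$, for every $h$ with spectrum in $[0,E]$. Let $M\ge(64E/\epsilon)^2$ be a power of two, and let $H_Q$ have the $M$ eigenvalues $4\pi Ep/M$, for integers $-M/2\le p<M/2$. Then $H=H_1\otimes1+1\otimes H_Q$ has a null vector, and forms a $(d,E,\epsilon)$ Theory of Anything with any unit null vector.
\end{lemma}

\begin{proof}
Both $H_1$ and $H_Q$ have the eigenvalue $0$, so $H$ does too. Given $h$, take the clock supplied for $H_1$ and enlarge it by $Q$. This gives a partition $V_1$ with $\|V_1^\dagger HV_1-H'\|\le\epsilon/4$, where $H'=H_C\otimes1+1\otimes h$.

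Let $\ket{t_0}$ be the product of a ground state of the original clock with the uniform superposition of the levels of $H_Q$. The states defined by Eq.~\ref{tick} are then orthonormal. Write $\Delta=1/(2E)$. The right side of Eq.~\ref{history} is
\[
\ket\Theta=M^{-1/2}\sum_{l=0}^{M-1}e^{-iH'l\Delta}\ket{t_0}\ket\psi ,
\]
and telescoping gives $\|(1-e^{-iH'\Delta})\Theta\|\le2/\sqrt M$. The ground energies of the original clock and of $h$ add up to within $\epsilon/4$ of zero. Hence every eigenvalue $x$ of $H'$ present in $\ket\Theta$ has $|x|\le2\pi E+2E$, so that $|x|\Delta\le\pi+1$. In this range $|x|\Delta\le4|1-e^{-ix\Delta}|$. Therefore $\|H'\Theta\|\le16E/\sqrt M\le\epsilon/4$, and $\ket\Phi=V_1\ket\Theta$ obeys $\|H\Phi\|\le\epsilon/2$.

Choose the phase of $V_1$ so that $\langle\Psi|\Phi\rangle\le0$. Let $\ket v$ be the unit vector along $\ket\Phi-\ket\Psi$, and let $U=1-2\ket v\langle v|$. This reflection exchanges $\ket\Phi$ and $\ket\Psi$. Since $\|\Phi-\Psi\|\ge\sqrt2$ and $H\ket\Psi=0$,
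\[
\|UHU-H\|=2\big\|[H,\ket v\langle v|]\big\|\le2\|Hv\|\le\epsilon/\sqrt2 .
\]
The partition $V=UV_1$ satisfies Eq.~\ref{history} exactly, and its interaction is at most $\epsilon/4+\epsilon/\sqrt2<\epsilon$.
\end{proof}

\section{The Cost of Ambiguity}

Partition functions multiply for non-interacting systems. So the partition function of $H$ must nearly vanish at every complex temperature where that of some admissible $h$ vanishes. I use subharmonicity to turn this into a bound on the dimension. Subharmonicity has been used in a similar way to study zeros of polynomials with positive coefficients \cite{be,ms1}.

Suppose that $H$, of dimension $D$, satisfies Eq.~\ref{law} for every admissible $h$. Let $E_1\le\dots\le E_D$ be its eigenvalues measured from the ground state, and put $Z(s)=\sum_ie^{-sE_i}$. For $0<a\le E$ take $h={\rm diag}(0,a,\dots,a)$. Its partition function $1+(d-1)e^{-sa}$ vanishes at
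\[
s=\frac{\ln(d-1)\pm i\pi}{a}=\frac\rho a\,e^{\pm i\theta},
\qquad \tan\theta=\frac\pi{\ln(d-1)} .
\]
By Sect.~2.2 there are real numbers $|\delta_i|\le\epsilon$ with $\sum_ie^{-s(E_i+\delta_i)}=0$ at these two points. Thus $|Z(s)|\le(e^{|s|\epsilon}-1)Z({\rm Re}\,s)$, which is at most $2|s|\epsilon\,Z({\rm Re}\,s)$ when $|s|\epsilon\le1$.

Now let $a$ vary. Put $\Lambda(x)=\ln Z(e^x)$ and $\alpha_0=\ln\sec\theta=1/(2c_d)$. Define $w(x)=\ln\frac1{2\epsilon}-x$ for $\rho/E\le e^x\le1/(2\epsilon)$, and $w(x)=0$ otherwise. Since $|Z(s)|\le Z({\rm Re}\,s)$ always holds, we have for all real $x$
\begin{equation}
\ln|Z(e^{x\pm i\theta})|\le\Lambda(x-\alpha_0)-w(x).
\end{equation}

The function $\ln|Z(e^z)|$ is subharmonic and at most $\ln D$ on the strip $|{\rm Im}\,z|\le\theta$. It is therefore bounded by the Poisson integral of its boundary values:
\[
\Lambda(x)\le\int P(y)\big[\Lambda(x+y-\alpha_0)-w(x+y)\big]dy,
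\qquad P(y)=\frac1{2\theta\cosh(\pi y/2\theta)} .
\]
The kernel $P$ is even and has unit integral. The function $\Lambda$ decreases from $\ln D$ to a non-negative limit. If $\Sigma_0\le\ln D$ is its total decrease, then for any real $a$ the difference $\Lambda(x-a)-\Lambda(x)$ has one sign and has integral $a\Sigma_0$. We may thus subtract $\Lambda(x)$, integrate over $x$, and exchange the integrals. The result is
\begin{equation}
\frac12\ln^2\frac E{2\rho\epsilon}=\int w(x)\,dx\le\Sigma_0\int P(y)(\alpha_0-y)\,dy\le\alpha_0\ln D .
\end{equation}
This is the lower bound in Eq.~\ref{main}.

\section{A Constraint Which Contains Every Law}

The plan is to divide the partition function of $H$ by that of $h$, and to read the spectrum of the clock from the quotient. The zeros found in Sect.~3 turn out to be the closest to the real axis that a $d$-level system can have. I choose $H$ so that its partition function is small outside a slightly narrower sector, and invert the Laplace transform only inside that sector. Positivity of the result comes from a saddle point estimate, as in work on the coefficients of high powers of polynomials \cite{deangelis,ms2}.

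\subsection{The Model}

Fix an integer $J\ge30$ and set
\begin{gather*}
n=\ln d,\quad W=2^J,\quad \eta=1/J,\quad \lambda=\frac{\ln(d-1)}\pi,\\
\tau=\frac1{(1+2\eta)\lambda},\quad \gamma=\sqrt{1+\tau^2},\quad
\alpha=\ln\gamma,\quad m=\frac{\ln2}\alpha,\\
k=\lceil A_1n^2\ln(nJ)\rceil,\qquad k_i=k+\lceil m(i+1)\rceil\quad(0\le i<J).
\end{gather*}
Here $A_1$ is a large absolute constant to be fixed below. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $c$ refer to positive absolute constants which do not depend on $A_1$. Note that $\tau\asymp1/n$, $\gamma<5$ and $m\asymp n^2$. I take $A_1$ large enough that $k\ge m+1$ and $k\ge4$. Write $\bar k=k_{J-1}\lesssim A_1(nJ)^3$.

Let $H_0$ describe independent qubits, of which $k_i$ have levels $0$ and $2^i$. One qubit of each splitting $a,2a,\dots,W/2$ makes a {\em ladder} with levels $0,a,\dots,W-a$. So $H_0$ is also a collection of independent ladders. There are $k$ {\em basic} ladders of spacing $1$, and $\lceil m(i+1)\rceil-\lceil mi\rceil$ {\em graded} ladders of spacing $2^i$. The graded ladders are modeled on binary partitions, whose number grows like the exponential of a squared logarithm \cite{mahler}.

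\begin{proposition}
There are absolute constants $A_1$ and $A_2$ with the following property. Suppose that $W\ge(nJ)^{A_2}$ and that $h$ has integer eigenvalues $e_1,\dots,e_d$ in $[0,W/(30J)]$. Then there is an $H_C$ such that the ordered eigenvalues of $H_0\otimes1_d$ and of $H_C\otimes1+1\otimes h$ differ by at most $(nJ)^{A_2}$.
\end{proposition}

The proof occupies Sects.~4.2--4.6. Let $f(x)$ be the multiplicity of $x$ in $H_0$, let $T$ be the top eigenvalue, and let $D_0=\sum_xf(x)$. Then $f(x)=f(T-x)\ge1$ for every integer in $[0,T]$, and $W\le T+1\le\bar kW$. From now on
\[
Z(s)=\sum_xf(x)e^{-sx},\qquad Z_h(s)=\sum_je^{-se_j},\qquad s=\beta+iu,\quad|\beta|\le\tfrac14 .
\]
Define
\begin{equation}
b=b(\beta)=\sqrt{\beta^2+4/W^2},\qquad
\omega=\omega(\beta)=\sqrt{\tau^2\beta^2+4\gamma^2/W^2}.
\end{equation}
Then $2/W\le b\le1/2$, $\tau b\le\omega\le\gamma b<\pi$ and $|\omega'|\le\tau$. The condition $|u|\le\omega$ is the same as $|s|\le\gamma b$.

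\subsection{The Rest of the World}

Let $\bar e(\beta)$ and $v(\beta)$ be the mean and variance of $h$ at inverse temperature $\beta$.

\begin{lemma}\label{world}
If $|u|\le\omega$ then $|Z_h(s)|\gtrsim Z_h(\beta)/(nJ)$. Also $v\lesssim n^2/b^2$. For $\beta>0$ we have $\bar e-\min_j e_j\lesssim n/\beta$, and for $\beta<0$ we have $\max_je_j-\bar e\lesssim n/|\beta|$.
\end{lemma}

\begin{proof}
We have $|u|\le\tau|\beta|+2\gamma/W$. If $\tau|\beta|\le4\gamma J/W$, then $|u|\le30J/W$. The phases $ue_j$ then lie in an interval of length $1$, and $|Z_h(s)|\ge\cos(1/2)Z_h(\beta)$.

Otherwise $|u|\le(1+\eta/2)\tau|\beta|\le|\beta|/\lambda'$, where $\lambda'=(1+\eta)\lambda$. By reflecting and shifting $h$, and conjugating $s$, we may assume that $\beta>0$, $u\ge0$ and $\min_je_j=0$. Put $\vartheta=\arctan(1/\lambda')$ and $\varphi_j=ue_j$. Then $e^{-\beta e_j}\le e^{-\lambda'\varphi_j}$ and
\[
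|Z_h(s)|\ge-{\rm Im}\big(e^{-i\vartheta}Z_h(s)\big)=\sum_je^{-\beta e_j}\sin(\varphi_j+\vartheta).
\]
Let $\Sigma\ge1$ be the sum of $e^{-\beta e_j}$ over those $j$ with $\varphi_j\le\pi-2\vartheta$. These terms contribute at least $\Sigma\sin\vartheta$.

There are at most $d-1$ other terms. On $\varphi\ge0$ the function $e^{-\lambda'\varphi}\sin(\varphi+\vartheta)$ is stationary at the multiples of $\pi$ and is least at $\varphi=\pi$. So each of these terms contributes at least $-e^{-\pi\lambda'}\sin\vartheta$. Each also has $e^{-\beta e_j}\le e^2e^{-\pi\lambda'}$, because $\lambda'\vartheta\le1$. Finally $(d-1)e^{-\pi\lambda'}=(d-1)^{-\eta}\le1-\eta/2$. Hence
\[
|Z_h(s)|\ge\tfrac12\eta\,\Sigma\sin\vartheta,\qquad Z_h(\beta)\le\Sigma+e^2\le9\Sigma .
\]
Since $\sin\vartheta\gtrsim1/n$, the first claim follows.

For the moments, again take $\beta>0$ and $\min_je_j=0$, so that $Z_h(\beta)\ge1$. Splitting the thermal average at $\beta e_j=2n$ gives $\langle(\beta h)^2\rangle\le4n^2+4n^2de^{-2n}\le8n^2$. This bounds the mean, and gives $v\le\min(8n^2/\beta^2,W^2)\lesssim n^2/b^2$.
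\end{proof}

\subsection{The Qubits}

Let $\bar x(\beta)$ and $\sigma^2(\beta)$ be the thermal mean and variance of $H_0$. Its centered characteristic function is $\phi(u)=e^{iu\bar x}Z(s)/Z(\beta)$. Let $L$ be the Lyapunov ratio, that is, $\sigma^{-3}$ times the sum of the third absolute central moments of the individual qubits. Put $p(u)=\min(1,3b^2/u^2)$, so that $\int p\,du\lesssim b$.

\begin{lemma}\label{qubits}
We have $k\lesssim b^2\sigma^2\lesssim\bar k$ and $L\lesssim1/(b\sigma)$. Moreover
\begin{align}
|\phi(u)|&\le p(u)\exp\big(-ck\min(u^2/b^2,1)\big) &&\text{for }|u|\le\pi,\label{decay1}\\
|\phi(u)|&\lesssim nb\,p(u) &&\text{for }\omega\le|u|\le\pi.\label{decay2}
\end{align}
\end{lemma}

\begin{proof}
A qubit of splitting $a$ has variance $a^2/(4\cosh^2(\beta a/2))$, and its third absolute central moment is at most $a$ times this. Let $i_*$ be the largest $i$ with $2^i\le1/b$, so that $0\le i_*<J$. The qubits of splitting $2^{i_*}$ alone give $\sigma^2\gtrsim k_{i_*}/b^2$. In the other direction, $k_{i_*+l}\le(1+l)k_{i_*}$ for $l\ge0$, and $|\beta|2^i\ge b2^i-1$ for $i<J$. So for $\nu=2,3$,
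\[
\sum_i\frac{k_i2^{\nu i}}{4\cosh^2(\beta2^{i-1})}\lesssim\sum_ik_i2^{\nu i}e^{-b2^i}\lesssim k_{i_*}b^{-\nu}.
\]
This proves the statements about $\sigma$ and $L$.

Next, $|\phi|$ is a product over independent parts, and each factor is at most $1$. By continuity we may assume $\beta\ne0$. A ladder of spacing $a$ contributes a factor $q_a$ with
\[
q_a^2=\frac{1+\sin^2(uW/2)/\sinh^2(\beta W/2)}{1+\sin^2(ua/2)/\sinh^2(\beta a/2)} .
\]
The numerator is at most $b^2/\beta^2$. For $a=1$ and $|u|\le\pi$, the denominator is at least $|s|^2/(3\beta^2)$. For $a|s|\le1$ it is at least $(|s|^2/\beta^2)e^{-a^2|s|^2/6}$, as follows from $\sin y\ge y(1-y^2/6)$ and $\sinh y\le ye^{y^2/6}$ for $y\ge0$. Thus
\begin{equation}
q_1^2\le\frac{3b^2}{|s|^2},\qquad
q_a\le\frac b{|s|}\,e^{a^2|s|^2/12}\quad\text{if }a|s|\le1 .
\label{ladder}
\end{equation}
Two basic ladders supply the factor $p(u)$ in both Eq.~\ref{decay1} and Eq.~\ref{decay2}.

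For Eq.~\ref{decay1}, let $a$ be the largest power of two not exceeding $\min(1/b,\pi/|u|)$. Each of the other $k-2$ basic ladders contains a qubit of splitting $a$. The square of its factor is
\[
1-\frac{\sin^2(ua/2)}{\cosh^2(\beta a/2)}\le1-c\min(u^2/b^2,1).
\]

For Eq.~\ref{decay2}, suppose first that $|s|^2\ge b/n$. Then two more basic ladders give a factor at most $3nb$. Otherwise put $\ell=\ln(1/(nb))$ and $z=\ln(|s|/b)$, so that $\alpha\le z<\ell/2$. Use the graded ladders whose spacing is at most $1/(n|s|)=e^{\ell-z}$, a number in $[1,W)$. There are at least $(\ell-z)/\alpha$ of them, and at most $m+1\lesssim n^2$ of each spacing. The exponentials in Eq.~\ref{ladder} therefore have a bounded product. These ladders contribute
\[
\lesssim e^{-z(\ell-z)/\alpha}\le e^{-(\ell-\alpha)}=\gamma nb .\qedhere
\]
\end{proof}

\subsection{Positivity}

For integer $y$ define the truncated inverse transform
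\begin{equation}
I_\beta(y)=\frac1{2\pi}\int_{-\omega}^{\omega}e^{sy}\,\frac{Z(s)}{Z_h(s)}\,du .
\end{equation}
It is real, by symmetry under $u\to-u$.

\begin{lemma}\label{local}
If $A_1$ is large enough, then for integers $x$ and $y$:

(a) $f(x)\gtrsim e^{\beta x}Z(\beta)/\sigma$ whenever $|x-\bar x|\le\sigma$;

(b) $I_\beta(y)>0$ whenever $|y+\bar e-\bar x|\le\sigma$.
\end{lemma}

\begin{proof}
Let $\chi(u)=e^{iu\bar e}Z_h(s)/Z_h(\beta)$ and $z=y+\bar e-\bar x$. Then
\begin{equation}
I_\beta(y)=\frac{e^{\beta y}Z(\beta)}{Z_h(\beta)}\cdot\frac1{2\pi}\int_{-\omega}^{\omega}e^{iuz}\,\frac{\phi(u)}{\chi(u)}\,du .
\label{tilted}
\end{equation}
I use the standard estimate for sums of independent variables \cite[Ch.~V, Lemma~1]{petrov}:
\[
\big|\phi(u)-e^{-\sigma^2u^2/2}\big|\le16L|\sigma u|^3e^{-\sigma^2u^2/3}
\qquad\text{for }|\sigma u|\le1/(4L).
\]
By Lemma~\ref{world}, $|\chi(u)-1|\le vu^2/2\lesssim n^2u^2/b^2$. Choose $u_1=cb/n$ with $c$ so small that $u_1\le\omega$, that $\sigma u_1\le1/(4L)$, and that $|\chi-1|\le1/2$ for $|u|\le u_1$.

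Compare the integral in Eq.~\ref{tilted} with the integral of $e^{iuz-\sigma^2u^2/2}$ over the real line. The latter equals $\sqrt{2\pi}\,\sigma^{-1}e^{-z^2/2\sigma^2}\ge1/\sigma$. There are three errors.
\begin{itemize}
\item On $|u|\le u_1$ the error is $\lesssim\sigma^{-1}\big(L+n^2/(b\sigma)^2\big)\lesssim\sigma^{-1}A_1^{-1/2}$.
\item The Gaussian tail is $\lesssim\sigma^{-1}e^{-cA_1}$, since $\sigma u_1\gtrsim\sqrt k/n\ge\sqrt{A_1}$.
\item By Lemma~\ref{world} and Eq.~\ref{decay1}, the range $u_1\le|u|\le\omega$ contributes
\[
\lesssim nJ\,b\,e^{-ck/n^2}\lesssim\sigma^{-1}\sqrt{A_1}\,(nJ)^{5/2-cA_1}.
\]
\end{itemize}
For large $A_1$ their sum is below $1/(2\sigma)$, uniformly in all other parameters. This proves (b).

For (a), use Fourier inversion:
\begin{equation}
f(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{sx}Z(s)\,du .
\label{inversion}
\end{equation}
The same three estimates apply, with $\chi=1$, with $z=x-\bar x$, and with $\pi$ in place of $\omega$.
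\end{proof}

\subsection{The Density of States of the Clock}

Put
\[
\Gamma(\beta)=\ln Z(\beta)-\ln Z_h(\beta)+2\ln b(\beta).
\]
Then $\Gamma'=-\bar x+\bar e+2\beta/b^2$ and $\Gamma''\ge\sigma^2-v-2/b^2$. By Lemmas~\ref{world} and~\ref{qubits}, for large $A_1$ the function $\Gamma$ is strictly convex and $\sigma\ge2/b$.

For each integer $y$, let $\beta_y$ minimize $\beta y+\Gamma(\beta)$ on $[-\frac14,\frac14]$. Define
\begin{equation}
\kappa(y)=\begin{cases}I_{\beta_y}(y)&\text{if }|\beta_y|<1/4,\\ 0&\text{if }|\beta_y|=1/4,\end{cases}
\qquad g(x)=\sum_{j=1}^d\kappa(x-e_j).
\end{equation}
At an interior minimum $|y+\bar e-\bar x|\le2/b\le\sigma$. So $\kappa\ge0$ by Lemma~\ref{local}(b).

If $\kappa(y)\ne0$ then $y>-\Gamma'(1/4)$. Since $\bar x(1/4)\ge k/3$, Lemma~\ref{world} gives $y+e_j>k/3-O(n)\ge0$ for every $j$, when $A_1$ is large. The mirror argument at $\beta=-1/4$ gives $y+e_j<T$. Thus $g$ is supported in $[0,T]$. This is the last requirement on $A_1$, which is now fixed.

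\begin{lemma}\label{compare}
For every integer $x$ and every $|\beta|\le1/4$,
\begin{equation}
|g(x)-f(x)|\lesssim(nJ)^2\,b^2\,e^{\beta x}Z(\beta).
\label{pointwise}
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. By Lemma~\ref{world}, $Z_h$ has no zeros where $|u|\le\omega$. Cauchy's theorem therefore expresses $I_\beta(y)-I_{\beta_y}(y)$ as integrals along the two arcs $s=\beta'\pm i\omega(\beta')$, with $\beta'$ between $\beta$ and $\beta_y$. These arcs have bounded slope. By Lemma~\ref{world} and Eq.~\ref{decay2}, the integrand on them is
\[
\lesssim n^2J\,b(\beta')\,\frac{e^{\beta'y}Z(\beta')}{Z_h(\beta')}
=n^2J\,\frac{e^{\beta'y+\Gamma(\beta')}}{b(\beta')}
\le n^2J\,\frac{e^{\beta y+\Gamma(\beta)}}{b(\beta')} .
\]
The last step uses convexity and the minimality of $\beta_y$. Also $\int_{-1/4}^{1/4}d\beta'/b(\beta')\lesssim J$.

If $|\beta_y|=1/4$ then $b(\beta_y)\ge1/4$, and Lemma~\ref{world} directly gives $|I_{\beta_y}(y)|\lesssim nJe^{\beta_yy+\Gamma(\beta_y)}\le nJe^{\beta y+\Gamma(\beta)}$. So in all cases
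\[
|I_\beta(y)-\kappa(y)|\lesssim(nJ)^2e^{\beta y+\Gamma(\beta)} .
\]
Set $y=x-e_j$ and sum over $j$. The factor $Z_h(\beta)$ cancels, and the total error has the form in Eq.~\ref{pointwise}. In the main term $Z_h(s)$ cancels as well:
\[
\sum_jI_\beta(x-e_j)=\frac1{2\pi}\int_{-\omega}^{\omega}e^{sx}Z(s)\,du .
\]
By Eqs.~\ref{inversion} and~\ref{decay2}, this differs from $f(x)$ by $\lesssim nb^2e^{\beta x}Z(\beta)$.
\end{proof}

\subsection{Matching the Levels}

Summing Eq.~\ref{pointwise} over $[0,T]$ at $\beta=0$ gives $|\sum g-D_0|\lesssim(nJ)^2\bar kD_0/W$. For $A_2$ large, the number $\zeta=D_0/\sum g$ therefore satisfies $0<\zeta\le2$ and $|\zeta-1|\lesssim(nJ)^2\bar k/W$. Define the counting functions
\[
F(x)=\sum_{y\le x}f(y),\qquad G(x)=\zeta\sum_{y\le x}g(y).
\]
Both vanish for $x<0$ and equal $D_0$ for $x\ge T$.

For $\beta\ge0$ and $0\le x\le T$ we have
\[
F(x)\le e^{\beta x}Z(\beta),\qquad
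\sum_{y=0}^xe^{-\beta(x-y)}\lesssim\min(\bar kW,1/\beta)\lesssim\bar k/b .
\]
Together with Eq.~\ref{pointwise} and $1/W\le b$, these give
\begin{equation}
|G(x)-F(x)|\lesssim(nJ)^2\,\bar k\,b\,e^{\beta x}Z(\beta).
\label{cumulative}
\end{equation}
For $\beta\le0$ the same bound follows by summing over $y>x$.

Let $r_1=\lceil A_3(nJ)^2\bar k^{3/2}\rceil$ for a large absolute constant $A_3$. Put $\beta_1=1/(2r_1)$, $x_1=\lceil\bar x(\beta_1)\rceil$ and $r=x_1+r_1$. Since
\[
\bar x(\beta_1)\le\bar k\sum_i2^ie^{-\beta_12^i}\lesssim\bar kr_1,
\]
$r$ is bounded by a fixed power of $nJ$. Choose $A_2$ so large that $(nJ)^{A_2}\ge4r$. Then $W\ge4r_1$ and $T\ge2x_1$.

If $x_1\le x\le T-x_1$, there is a $\beta$ with $|\beta|\le\beta_1$ and $\bar x(\beta)=x$. For this $\beta$ we have $r_1\le1/b\le\sigma$. Lemmas~\ref{local}(a) and~\ref{qubits} then give
\[
f(y)\gtrsim\bar k^{-1/2}\,b\,e^{\beta x}Z(\beta)\qquad\text{for }|y-x|\le r_1 .
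\]
For $A_3$ large, the sum of $r_1$ such terms exceeds the bound in Eq.~\ref{cumulative}. Thus $F(x-r_1)\le G(x)\le F(x+r_1)$ in this range.

If $0\le x<x_1$, then $F(x-r)=0$ and $G(x)\le G(x_1)\le F(r)\le F(x+r)$. If $T-x_1<x\le T$, then $F(x+r)=D_0$ and $G(x)\ge G(T-x_1)\ge F(T-r)\ge F(x-r)$. Hence for every integer $x$,
\begin{equation}
F(x-r)\le G(x)\le F(x+r).
\end{equation}

It remains to make the multiplicities integers. Let
\[
N(y)=\Big\lfloor d\,\zeta\sum_{y'\le y}\kappa(y')\Big\rfloor .
\]
This is non-decreasing and runs from $0$ to $D_0$. Give $H_C$ the eigenvalue $y$ with multiplicity $N(y)-N(y-1)$. The counting function of $H_C\otimes1+1\otimes h$ is $\tilde G(x)=\sum_jN(x-e_j)$. It satisfies $dG(x)-d<\tilde G(x)\le dG(x)$, and it equals $dD_0$ for $x\ge T$. Because $f\ge1$ on $[0,T]$, it follows that
\[
dF(x-r-1)\le\tilde G(x)\le dF(x+r)\qquad\text{for every integer }x.
\]
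The counting function of $H_0\otimes1_d$ is $dF$. So the two ordered spectra differ by at most $r+1\le(nJ)^{A_2}$, which proves the Proposition.\hfill$\square$

\subsection{Counting the Dimension}

Given $E$ and $\epsilon$, let $J\ge30$ be the least integer with
\[
2^J\ge240J\,(nJ)^{A_2}E/\epsilon .
\]
Then $J\ln2\le\ln(E/\epsilon)+O(\ln\ln(dE/\epsilon))$. Take the energy unit $\delta=\epsilon/\big(8(nJ)^{A_2}\big)$ and put $H_1=\delta H_0\otimes1_d$.

Round the eigenvalues of any admissible $h$ down to multiples of $\delta$. In units of $\delta$ they lie in $[0,W/(30J)]$, so the Proposition applies. The total error is at most $\delta+\delta(nJ)^{A_2}\le\epsilon/4$. Lemma~\ref{attach}, with the least allowed $M$, now gives a Theory of Anything of dimension $dD_0M$. Up to an additive constant, $H_Q$ is itself a sum over $\log_2M$ independent qubits.

By concavity of the logarithm, $2\alpha=\ln(1+\tau^2)\ge(1+2/J)^{-2}/c_d$. Also $c_d\asymp n^2$ and $\ln M\lesssim J$. Therefore
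\begin{align*}
\ln(dD_0M)&\le\frac{(\ln2)^2J(J+1)}{2\alpha}+J(k+1)\ln2+n+\ln M\\
&\le c_d(J\ln2)^2+O\big(n^2J\ln(nJ)\big)\\
&\le c_d\big(J\ln2+O(\ln(nJ))\big)^2 .
\end{align*}
This is the upper bound in Eq.~\ref{main}, and the Theorem is proved.

\section{Further Discussion}

\subsection{Two-Level Worlds}

The restriction to $d\ge3$ marks a real change of behavior. For $d=2$ the zeros of $Z_h$ lie on the imaginary axis, and polynomial size is enough.

To see this, let $K=\lceil8E/\epsilon\rceil$ and measure energy in units of $E/K$. Let $H_1$ have each of the levels $0,\dots,6K^2-1$ twice. After shifting and rounding, $h$ has levels $0$ and $a$, for an integer $a\le K$. The case $a=0$ is immediate.

Otherwise write $6K^2=2aq+p$ with $0\le p<2a$. Since $q\ge3K>p$, the energies can be cut into $q$ consecutive blocks, $p$ of length $2a+1$ and the rest of length $2a$. For a block starting at $y$, give the clock the levels $y,\dots,y+a-1$ twice each. If the block is long, add one more level at $y$. The two counting functions agree at the end of each block and differ by at most $2$ inside it. The ordered levels thus differ by at most one unit, or two units including the rounding. Lemma~\ref{attach} then gives $D(2,E/\epsilon)\lesssim(E/\epsilon)^4$ for $\epsilon\le E$.

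\subsection{Some Objections}

\begin{enumerate}
\item
{\bf Criticism:} The interaction is only small, and the clock Hamiltonian changes with $h$. For ideal clocks neither concession is needed.

{\bf Response:} Both are forced in finite dimensions. With no interaction, every gap of $h$ would be a difference of eigenvalues of $H$. With $H_C$ fixed, Eq.~\ref{law} would determine the spectral width of $h$ to within $2\epsilon$. Moreover the interaction falls faster than any power of the dimension. For fixed $d$ and a system of $N$ qubits, Eq.~\ref{main} allows $\epsilon/E=e^{-c(d)\sqrt N}$ with $c(d)>0$.

\item
{\bf Criticism:} The lower bound comes from the edge of the spectrum of $H$, which need not be anywhere near the physical states.

{\bf Response:} That is so, and I claim the lower bound only for the operator norm. But it is as a statement about the whole operator that non-interaction was proposed as a cure \cite{mv}. The construction meets this strongest version of the requirement, so it also meets any version restricted to a subspace.

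\item
{\bf Criticism:} The constraint is contrived.

{\bf Response:} It is special, but the property in Eq.~\ref{law} is stable. Any additional decoupled system can be absorbed into the clock. An arbitrary perturbation of $H$ with norm $\epsilon'$ only replaces $\epsilon$ by $\epsilon+\epsilon'$. So an open set of constraints contains every law in this sense.
\end{enumerate}

\subsection{What Has Not Been Shown}

The partitions $V$ are obtained by matching eigenbases, and I have no bound on their locality or circuit complexity. The Theorem does not say that a typical constraint is universal. Nor does it conflict with the results of Cotler, Penington and Ranard \cite{cpr} on recovering a local structure from a spectrum, which concern exact equivalences of generic local Hamiltonians. It also leaves untouched the proposal in \cite{stoica} to remove the ambiguity by assigning physical meanings to operators from the outset. Finally, the $\ln\ln$ correction in Eq.~\ref{main} has not been determined.

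\section{Conclusions}

Is the ambiguity of physical laws an artifact of ideal clocks? It is not. A finite set of independent qubits, in a single stationary state, can be partitioned so as to show any chosen law and any initial condition. The history is exact, and the clock is as nearly isolated as one wishes. Requiring a finite superspace and a weakly interacting clock does not, by itself, select the laws.

The ambiguity does have a price, and Eq.~\ref{main} gives it with the exact leading constant. A superspace below that size must exclude some laws. The threshold is low, however. Up to logarithms, it is only the square of the number of qubits in the world being described.

\begin{thebibliography}{99}

\bibitem{pw} D.~N. Page and W.~K. Wootters, Phys. Rev. D {\bf 27}, 2885 (1983).

\bibitem{albrecht} A. Albrecht, {\em The Theory of Everything vs the Theory of Anything}, arXiv:gr-qc/9408023.

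\bibitem{ai} A. Albrecht and A. Iglesias, {\em The clock ambiguity and the emergence of physical laws}, Phys. Rev. D {\bf 77}, 063506 (2008).

\bibitem{mv} C. Marletto and V. Vedral, {\em Evolution without evolution, and without ambiguities}, Phys. Rev. D {\bf 95}, 043510 (2017), arXiv:1610.04773.

\bibitem{stoica} O.~C. Stoica, {\em The clock ambiguity problem: extended or extinguished?}, arXiv:2604.21805.

\bibitem{ls} N. Loizeau and D. Sels, {\em Quantum mereology and subsystems from the spectrum}, arXiv:2409.01391.

\bibitem{vdh} W. van Dam and P. Hayden, {\em Embezzling entangled quantum states}, arXiv:quant-ph/0201041.

\bibitem{peres} A. Peres, {\em Measurement of time by quantum clocks}, Am. J. Phys. {\bf 48}, 552 (1980).

\bibitem{be} W. Bergweiler and A. Eremenko, {\em Distribution of zeros of polynomials with positive coefficients}, arXiv:1409.4640.

\bibitem{ms1} M. Michelen and J. Sahasrabudhe, {\em Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

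\bibitem{deangelis} V. De Angelis, {\em Asymptotic expansions and positivity of coefficients for large powers of analytic functions}, Int. J. Math. Math. Sci. {\bf 16}, 1003 (2003).

\bibitem{ms2} M. Michelen and J. Sahasrabudhe, {\em A characterization of polynomials whose high powers have non-negative coefficients}, arXiv:1910.06890.

\bibitem{mahler} K. Mahler, {\em On a special functional equation}, J. London Math. Soc. {\bf 15}, 115 (1940).

\bibitem{petrov} V.~V. Petrov, {\em Sums of Independent Random Variables} (Springer, 1975).

\bibitem{cpr} J.~S. Cotler, G.~R. Penington and D.~H. Ranard, {\em Locality from the spectrum}, arXiv:1702.06142.

\end{thebibliography}

\end{document}
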